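\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\fI}{\mathfrak I}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\core}[1]{\mathrm{core}_*(#1)}
\newcommand{\dmin}{d_{\min}}

\title{Equations of minimum degree in a free group and first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a finitely generated subgroup of a free group $F$, and let $g\in F$ satisfy a non-trivial equation with coefficients in $H$. Ascari proved that such an equation of minimum degree can be computed, and bounded its length. We give a short elementary proof of both statements.

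The proof looks at one coefficient at a time. It shows that all coefficients can be taken of length at most $4L^2$, however large the minimum degree is, where $L$ counts the edges of the Stallings graphs of $H$ and $\gen g$. The same argument decides whether $g$ satisfies an equation of a prescribed degree. An example shows that the order $L^2$ is optimal.
\end{abstract}

\section{Introduction}

An algebraic element of a field extension has a minimal polynomial, and computing it is a basic task of algebra. This note concerns the corresponding task in a free group.

Fix a free group $F_n$ with basis $a_1,\dots,a_n$ and word length $|\cdot|$, a finitely generated subgroup $H\le F_n$, and an element $g\in F_n$. Algorithms receive $g$ and generators of $H$ as words in the basis. The elements $w$ of $H*\gen x$ are called \textbf{equations}. The \textbf{degree} of $w$ counts the letters $x^{\pm1}$ that remain after $w$ is cyclically reduced. Substituting $g$ for $x$ defines a homomorphism $H*\gen x\to F_n$, $w\mapsto w(g)$, whose kernel is the \textbf{ideal} $\fI_g$. We write $D_g$ for the set of degrees of the non-trivial elements of $\fI_g$. When $D_g$ is non-empty, $g$ is said to \textbf{depend} on $H$, and we put $\dmin=\min D_g$.

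Rosenmann and Ventura \cite{RV} showed that the elements depending on $H$ form a computable finite union of double cosets, and they raised the following problem.

\begin{question}
If $g$ depends on $H$, can one compute an element of $\fI_g$ of degree $\dmin$?
\end{question}

It was solved by Ascari \cite{As1}, and our purpose is to simplify the proof of his theorem.

\begin{introthm}[Ascari; see Corollary \ref{algmin}]\label{A}
From $H$ and an element $g$ depending on $H$, one can compute a non-trivial equation of degree $\dmin$ in $\fI_g$.
\end{introthm}

Ascari represents equations by closed paths in a graph with $L$ edges, the wedge of the Stallings graphs of $H$ and $\gen g$. He deduces Theorem \ref{A} from the existence of an equation of degree $\dmin$ whose path has length at most $16L^2\dmin$ \cite[Theorem 4.3]{As1}. We prove a stronger statement, in which the coefficients are bounded independently of the degree.

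\begin{introthm}[See Theorem \ref{main}]\label{B}
If $g\ne1$ depends on $H$, then $\fI_g$ contains an equation of degree $\dmin$ whose coefficients all have length at most $4L^2$, and whose path has length at most $6L^2\dmin$.
\end{introthm}

Here is the argument. Take a shortest equation of degree $\dmin$ and rotate it so that it begins with a chosen coefficient $h$. Evaluated at $g$, it traces a closed walk in the Cayley tree, which sets out along a geodesic of length $|h|$. The walk has to come back through every vertex of that geodesic, and its first returns cut out $|h|$ nested subpaths with trivial label. If two of these had the same first and last edges, the inner one could take the place of the outer one, and the equation would become shorter. Hence $|h|\le(2L)^2$.

\medskip

The graph, the way the degree is read from it, and the shortening move come from \cite{As1}, where the move is called parallel cancellation. The simplification lies in how a place to shorten is found. In \cite{As1} this is done by recording a complete cancellation process for the whole path, locating and counting its innermost cancellations, and applying the pigeonhole principle twice; the process must then be carried through the move. Working with a single coefficient makes all of this unnecessary. The use of first returns is modeled on a folklore argument about the stack height of pushdown automata, written out for instance in \cite{AJ}.

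Ascari later gave a second proof \cite{As2}, through context-free languages. It needs grammars for inverse images and for intersections with regular languages, together with algorithms on grammars. In exchange it computes $\dmin$ in polynomial time. We use no language theory, and our algorithms, like those of \cite{As1}, are exhaustive searches.

\medskip

Adding one entry to the pigeonhole argument handles any prescribed degree. In \cite[Theorem 5.10]{As1} this takes a separate count, which gives the length bound $32L^4d^2+16L^3d$.

\begin{introthm}[See Theorem \ref{fixed} and Corollary \ref{algfixed}]
If $g\ne1$ and $d\in D_g$, then $\fI_g$ contains an equation of degree $d$ whose path has length at most $10L^2d^2$. Consequently, membership in $D_g$ is decidable.
\end{introthm}

Sections \ref{prelim} and \ref{minimum} contain the whole proof of Theorems \ref{A} and \ref{B}. Section \ref{other} treats the other degrees and recovers Ascari's description of $D_g$. In Section \ref{example} we show that the bound on the coefficients in Theorem \ref{B} is sharp up to a constant factor.

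\section{Preliminaries and notation}\label{prelim}

If $g=1$, then $x^d\in\fI_g$ for every $d\ge1$. If $H=1$ and $g\ne1$, then $\fI_g$ is trivial. There is nothing to compute in these cases, so from now on $H\ne1$ and $g\ne1$.

\subsection{Labeled graphs}

Each edge of a graph has two orientations, $e$ and $\bar e$. In a \textbf{labeled graph} they carry mutually inverse letters from $\{a_1^{\pm1},\dots,a_n^{\pm1}\}$. A \textbf{path} is a non-empty sequence $\sigma=e_1\cdots e_l$ of oriented edges, each starting where the previous one ends, and its length is $|\sigma|=l$. It is \textbf{reduced} if $e_{i+1}\ne\bar e_i$ for all $i<l$. A \textbf{circuit} is a reduced closed path with $e_1\ne\bar e_l$. Thus, whether a sequence of edges is a circuit depends only on its pairs of cyclically consecutive edges.

A path, closed or not, is \textbf{null} if the word it spells represents $1\in F_n$. Any rotation (cyclic permutation) of a null circuit is a null circuit.

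\subsection{Core graphs}

From finitely many generators of a subgroup $K\le F_n$, Stallings' algorithm \cite[Section 5]{St} computes its \textbf{pointed core graph} $\core K$. This is a finite labeled graph with a basepoint $*$, and it has the following standard properties.

\smallskip
(i) Reduced paths spell reduced words.

(ii) Reading labels is a bijection from the reduced closed paths at $*$ to $K\setminus\{1\}$.
\smallskip

In particular, membership in $K$ is decidable.

Write $g=ucu^{-1}$ without cancellation, with $c$ cyclically reduced. Then $\core{\gen g}$ is an arc labeled $u$ leading from $*$ to a circle labeled $c$. We mark one edge of this circle, so that the path of $g^m$ crosses the marked edge $|m|$ times. Let
$$G=\core H\vee\core{\gen g}$$
be the wedge at the basepoints, and let $L$ be its number of unoriented edges. Note that $|g|\le2L$. The \textbf{degree} $\deg\sigma$ of a path in $G$ is the number of times it crosses the marked edge, in either direction.

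\subsection{Equations as circuits}

An equation is in \textbf{normal form} if it is written as
$$w=h_1x^{m_1}\cdots h_rx^{m_r},\qquad r\ge1,\quad h_i\in H\setminus\{1\},\quad m_i\in\bZ\setminus\{0\}.$$
Such an equation is non-trivial and has degree $d=\sum|m_i|\ge r$. The $h_i$ are its \textbf{coefficients}.

The \textbf{path} $\sigma_w$ of $w$ is the concatenation of the paths given by (ii) for $h_1,g^{m_1},\dots,h_r,g^{m_r}$, taken alternately in the two halves of the wedge $G$. The halves share no edge, so $\sigma_w$ is a circuit. It has degree $d$, its label represents $w(g)$, and
\begin{equation}\label{length}
|\sigma_w|=\sum_i\bigl(|h_i|+|g^{m_i}|\bigr)\le d\,\bigl(\max_i|h_i|+2L\bigr).
\end{equation}

\begin{lemma}\label{dictionary}
Every null circuit in $G$ is a rotation of $\sigma_w$ for some $w\in\fI_g$ in normal form. The set of degrees of null circuits is $D_g$.
\end{lemma}

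\begin{proof}
By (i), a null circuit cannot stay in one half of $G$. View it cyclically and cut it wherever it changes half, which can only happen at $*$. By (ii), the pieces spell non-trivial elements of $H$ and of $\gen g$ in alternation. This gives $w$, and shows that the degree of the circuit lies in $D_g$.

Conversely, substitution of $g$ is injective on $H$ and on $\gen x$, so a non-trivial element of $\fI_g$ is not conjugate into either factor. It is therefore conjugate to some $w$ in normal form, and $\sigma_w$ is a null circuit of the same degree.
\end{proof}

\section{Equations of minimum degree}\label{minimum}

Throughout this section $g$ depends on $H$. We prove the following.

\begin{theorem}\label{main}
Some $w\in\fI_g$ in normal form has degree $\dmin$ and all coefficients of length at most $4L^2$. For this equation, $|\sigma_w|\le6L^2\dmin$.
\end{theorem}

\subsection{Nested null subpaths}

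A subpath of $\sigma=e_1\cdots e_l$ is a block $e_s\cdots e_t$ at specified positions. Inclusion of subpaths means inclusion of the intervals $[s,t]$.

\begin{lemma}[First returns]\label{returns}
If the first $k$ edges of a null path $\sigma=e_1\cdots e_l$ spell a reduced word, then $\sigma$ has null subpaths $\pi_1\supsetneq\pi_2\supsetneq\dots\supsetneq\pi_k$.
\end{lemma}

\begin{proof}
Let $v_t\in F_n$ be the element spelled by $e_1\cdots e_t$. Then $1=v_0,v_1,\dots,v_l=1$ is a walk in the Cayley tree of $F_n$, and $v_0,\dots,v_k$ is a geodesic. In a tree, any walk from $v_k$ to $v_0$ visits $v_{k-1},\dots,v_0$, and its first visits occur in this order. So, for $1\le i\le k$, there is a least $t_i>k$ with $v_{t_i}=v_{i-1}$, and $t_k<\dots<t_1$. Take $\pi_i=e_i\cdots e_{t_i}$, whose label represents $v_{i-1}^{-1}v_{t_i}=1$.
\end{proof}

The next lemma is a form of Ascari's parallel cancellation move.

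\begin{lemma}[Replacement]\label{replace}
Let $\pi\supsetneq\pi'$ be null subpaths of a null circuit $\sigma$, with the same first oriented edge and the same last oriented edge. Replacing $\pi$ by $\pi'$ turns $\sigma$ into a shorter null circuit $\sigma'$, with
$$\deg\sigma'=\deg\sigma-\deg\pi+\deg\pi'\le\deg\sigma.$$
\end{lemma}

\begin{proof}
Every pair of cyclically consecutive edges of $\sigma'$ already occurs as such a pair in $\sigma$. For pairs inside $\pi'$ this holds because $\pi'$ is a subpath of $\sigma$, and for the others because $\pi$ and $\pi'$ have the same end edges. Hence the non-empty sequence $\sigma'$ is a circuit. It is null because $\sigma$, $\pi$ and $\pi'$ are null. The statements about length and degree follow from $\pi'\subsetneq\pi$.
\end{proof}

\subsection{Bounding the coefficients}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a shortest null circuit of degree $\dmin$. By Lemma \ref{dictionary}, it exists and can be taken to be $\sigma_w$ with $w\in\fI_g$ in normal form. Let $h$ be any coefficient of $w$, and rotate the circuit so that it begins with the path of $h$. Lemma \ref{returns} provides $|h|$ strictly nested null subpaths.

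No two of them agree in both their first and their last edge. Otherwise Lemma \ref{replace} would give a shorter null circuit of degree at most $\dmin$, hence exactly $\dmin$ by Lemma \ref{dictionary}. Since $G$ has $2L$ oriented edges, $|h|\le(2L)^2$. Finally, \eqref{length} gives $|\sigma_w|\le(4L^2+2L)\dmin\le6L^2\dmin$.
\end{proof}

\begin{corollary}\label{algmin}
A non-trivial equation of degree $\dmin$ in $\fI_g$ can be computed from $H$ and $g$.
\end{corollary}

\begin{proof}[Algorithm]
Construct $G$ and list the finite set $S=\{h\in H:1\le|h|\le4L^2\}$. For $d=1,2,\dots$ in turn, go through the finitely many equations $w$ in normal form with degree $d$ and coefficients in $S$, and test by free reduction whether $w(g)=1$. Output the first one that passes. None passes while $d<\dmin$, and by Theorem \ref{main} one passes when $d=\dmin$.
\end{proof}

\section{Equations of other degrees}\label{other}

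\subsection{A prescribed degree}

\begin{theorem}\label{fixed}
For every $d\in D_g$, some $w\in\fI_g$ in normal form has degree $d$ and all coefficients of length at most $4L^2(d+1)$. For this equation, $|\sigma_w|\le10L^2d^2$.
\end{theorem}

\begin{proof}
Let $\sigma_w$ be a shortest null circuit of degree $d$. As before, after a rotation, a coefficient $h$ of $w$ gives $|h|$ strictly nested null subpaths. Record for each its first edge, its last edge and its degree, which lies in $\{0,\dots,d\}$. If two records were equal, Lemma \ref{replace} would give a shorter null circuit of degree exactly $d$. Thus $|h|\le4L^2(d+1)$, and \eqref{length} gives $|\sigma_w|\le4L^2d(d+1)+2Ld\le10L^2d^2$.
\end{proof}

\begin{corollary}\label{algfixed}
Given $H$, $g$ and $d\ge1$, one can decide whether $d\in D_g$, and in that case compute an equation of degree $d$ in $\fI_g$.
\end{corollary}

\begin{proof}[Algorithm]
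Evaluate at $g$ the finitely many equations in normal form with degree $d$ and coefficients of length at most $4L^2(d+1)$.
\end{proof}

\subsection{The set of all degrees}

For completeness we deduce \cite[Theorems 5.15 and 5.17]{As1}. The product of two equations used below is the one in \cite[Lemma 5.14]{As1}. A membership test takes the place of the computation of normal generators for $\fI_g$.

\begin{corollary}
Suppose that $g$ depends on $H$, and let $K=\gen{H,gHg^{-1},g^2}$. If $g\in K$, then $\bN\setminus D_g$ is finite. If $g\notin K$, then $D_g\subseteq2\bN$ and $2\bN\setminus D_g$ is finite. One can decide which case holds and compute the finite set.
\end{corollary}

\begin{proof}
The equations of even degree are those in which $x$ has even exponent sum. They form the subgroup $E=\gen{H,xHx^{-1},x^2}$ of index two, whose image in $F_n$ is $K$. So $\fI_g$ meets the other coset $Ex^{-1}$ exactly when $g\in K$, and this is decidable. Using Corollary \ref{algfixed}, search for some $d\in D_g$, requiring $d$ to be odd if $g\in K$.

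Let $w,w'\in\fI_g$ be in normal form, of degrees $d,d'$. Choose $h\in H$ different from $1$ and from the first coefficient of $w$, and let $k\ne0$ be any integer with the sign of the last exponent of $w'$. Then $h^{-1}wh\,x^{-k}w'x^k$ lies in $\fI_g$. No letter $x^{\pm1}$ cancels in it, even cyclically, so its degree is $d+d'+2|k|$. Taking $d'=d$ shows that $D_g$ contains all even numbers from $2d+2$ on. If $d$ is odd, taking $d'=2d+2$ then gives all odd numbers from $3d+4$ on. The positive integers below $3d+4$ are tested by Corollary \ref{algfixed}, and $0\notin D_g$.
\end{proof}

\section{An example with long coefficients}\label{example}

In $F_2=\gen{a,b}$ take $H=\gen{a^p,\,ba^{p+1}b^{-1}}$ and $g=b$, where $p\ge1$. The graph $\core H$ consists of an $a$-labeled circle of length $p$ through $*$, a $b$-labeled edge from $*$ to a vertex $v$, and an $a$-labeled circle of length $p+1$ through $v$. Hence $L=2p+3$. Put $N=p(p+1)$.

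Every element of $H$ has exponent sum zero in $b$, so every element of $\fI_g$ has exponent sum zero in $x$. Since $(ba^{-N}b^{-1})\,x\,a^Nx^{-1}\in\fI_g$, we have $\dmin=2$.

Up to rotation, any element of $\fI_g$ of degree $2$ in normal form is $h_1xh_2x^{-1}$, with $h_2\in H\cap b^{-1}Hb$. The reduced word $h_2$ therefore labels a closed path at $*$ and a closed path at $v$ in $\core H$. If it contained a letter $b^{\pm1}$, the first such letter would have to be $b$ along the former path and $b^{-1}$ along the latter. So $h_2$ is a non-trivial power of $a$, with exponent divisible by both $p$ and $p+1$, and
$$|h_2|\ge N=\frac{(L-1)(L-3)}4.$$
Thus the bound $4L^2$ of Theorem \ref{main} can be improved by at most a constant factor.

\end{document}
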